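\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\kb}{\overline{k}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\tG}{\widetilde G}
\newcommand{\Ks}{K^{\#}}
\newcommand{\Gs}{G^{\#}_{\emptyset}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Frob}{Frob}
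\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title[Non-abelian Cohen--Lenstra moments with roots of unity]
{A short proof of the non-abelian Cohen--Lenstra moment theorem with roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\Gamma$-extensions $K/\F_q(t)$, Liu computed, as $q\to\infty$, the average number of unramified $H$-extensions of $K$ with a prescribed $\omega$-invariant. We give a short proof of this theorem in full generality. Above almost every component of the Hurwitz scheme for $\Gamma$ there is exactly one component for $H\rtimes\Gamma$ with the prescribed invariant, and uniqueness makes it rational whenever the component below it is. The proof uses no reduced Schur multipliers, no twisted Frobenius action, and no formula for the number of rational components.
\end{abstract}

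\maketitle
\tableofcontents

\section{Introduction}

Fix a finite group $\Gamma$. The heuristics of Cohen--Lenstra \cite{CL} and Cohen--Martinet \cite{CM} describe the class group of a random $\Gamma$-extension of a global field. Their non-abelian versions concern the Galois group of the maximal unramified extension. Over $\F_q(t)$, the work of Ellenberg, Venkatesh and Westerland \cite{EVW} relates the moments of these distributions to point counts on Hurwitz schemes. In this way Liu, Wood and Zureick-Brown \cite{LWZB} found the $H$-moment as $q\to\infty$ when $|H|$ is prime to $q(q-1)|\Gamma|$.

If $|H|$ shares a factor with $q-1$, the roots of unity in $\F_q$ can change the moment. Liu \cite{Liu} introduced an invariant $\omega$ that accounts for the change, and proved that all its possible values contribute equally. In this paper we give a simpler proof of that theorem.

\subsection{Main results}

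Let $Q=\F_q(t)$ with $q$ prime to $|\Gamma|$. We write $E_\Gamma(q^n,Q)$ for the set of pairs $(K,\iota)$ in which $K$ is a Galois extension inside a fixed separable closure of $Q$, the place $\infty$ splits completely in $K$, the ramified places of $Q$ have total degree $n$, and $\iota:\Gal(K/Q)\to\Gamma$ is an isomorphism. Let $\Ks/K$ be the maximal unramified pro-prime-to-$q|\Gamma|$ extension that is split completely above $\infty$, and put $\Gs(K)=\Gal(\Ks/K)$. A choice of Schur--Zassenhaus splitting gives $\Gal(\Ks/Q)=\Gs(K)\rtimes\Gamma$. Liu's invariant, recalled in \S\ref{ss:omega}, is a homomorphism
\[
\omega_{\Ks/K}:\hZ(1)_{(q|\Gamma|)'}\longrightarrow H_2(\Gal(\Ks/Q),\Z)_{(q|\Gamma|)'}.
\]
A finite $\Gamma$-group $H$ is \emph{admissible} if $\gcd(|H|,|\Gamma|)=1$ and the elements $h^{-1}\gamma(h)$, for $h\in H$ and $\gamma\in\Gamma$, generate $H$.

\begin{theorem}[{Liu \cite[Thm.~1.1]{Liu}}]\label{thm:main}
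For every finite group $\Gamma$, finite admissible $\Gamma$-group $H$, and homomorphism $\delta:\hZ(1)_{(|\Gamma|)'}\to H_2(H\rtimes\Gamma,\Z)_{(|\Gamma|)'}$, we have
\[
\lim_{N\to\infty}\lim_{\substack{q\to\infty\\ (q,|\Gamma||H|)=1\\ \ord(\im\delta)\mid q-1}}
\frac{\sum\limits_{n\le N}\sum\limits_{K\in E_\Gamma(q^n,\F_q(t))}
\#\{\pi\in\Sur_\Gamma(\Gs(K),H)\mid \pi_*\circ\omega_{\Ks/K}=\delta\}}
{\sum\limits_{n\le N}\#E_\Gamma(q^n,\F_q(t))}
=\frac1{[H:H^\Gamma]}.
\]
Here $q$ runs over prime powers, and $\pi_*$ is the map on $H_2$ induced by $\pi\rtimes\mathrm{id}_\Gamma$.
\end{theorem}

The double limit has its usual meaning in this subject (see \cite[\S1.3]{LiuWillyard}): the equality holds with both $\limsup_q$ and $\liminf_q$. We show that, for $N$ large and $q$ large in terms of $N$, the fraction equals
\begin{equation}\label{eq:rate}
[H:H^\Gamma]^{-1}+O(N^{-1})+O_N(q^{-1/2}).
\end{equation}
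This estimate is uniform in $\delta$, so it does not matter how roots of unity in different characteristics are identified.

Put $G=H\rtimes\Gamma$ and $A=H_2(G,\Z)_{(|\Gamma|)'}$. The numerator and denominator count points on Hurwitz schemes related by a map $\Hur^n_G\to\Hur^n_\Gamma$. By a \emph{component} of either scheme we mean a connected component over $\overline\F_q$, and we call it \emph{rational} if it is defined over $\F_q$. A component has a \emph{type} $m=(m_C)$, which records the number of branch points belonging to each non-trivial conjugacy class $C$ of $\Gamma$. The type is \emph{$q$-invariant} if $m_{C^q}=m_C$ for all $C$. A component of $\Hur_G^n$ also has an \emph{invariant} in $A$, which computes $\pi_*\circ\omega_{\Ks/K}$. We deduce Theorem~\ref{thm:main} from the Lang--Weil estimate and the following statement.

\begin{theorem}\label{thm:components}
There is an integer $M$, depending only on $\Gamma$ and $H$, such that the following hold for all $q$ prime to $|G|$. Call a type \emph{large} if all its coordinates are at least $M$.
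\begin{enumerate}
\item\label{it:unique} Let $Y$ be a component of $\Hur^n_\Gamma$ of large type, and let $a\in A$. Exactly one component of $\Hur^n_G$ lies above $Y$ and has invariant $a$. It is rational if $Y$ is rational and $a^q=a$.
\item\label{it:periodic} Let $m$ be zero or the type of a rational component for $\Gamma$. Then $m$ is $q$-invariant, and every large $q$-invariant $m'\equiv m\pmod{|\Gamma|}$ is the type of a rational component for $\Gamma$.
\end{enumerate}
\end{theorem}

Part \eqref{it:unique} matches the large components in the numerator with those in the denominator. Part \eqref{it:periodic} is needed only to show that the remaining components are negligible.

\subsection{Prior works and comparison of the proofs}

The proof in \cite{Liu} builds on \cite[\S12]{LWZB} and on the lifting invariant of Ellenberg--Venkatesh--Westerland \cite{EVWII} and Wood \cite{Wood}. There, the group of lifting invariants is described by a reduced Schur covering, and Frobenius acts on it by a power map with a correction term. The rational components for $G$ and for $\Gamma$ are counted by lattice point sums, which are compared through compatible reduced Schur coverings. Sawin and Wood \cite[\S3]{SW23} treat abelian $H$, without prescribing the invariant, by changing the last step of the count in \cite{LWZB}. Liu and Willyard \cite{LiuWillyard} extend the method to imaginary extensions. Landesman and Levy \cite{LL} use homological stability to prove the stronger result in which $q$ is large and fixed, and Sawin and Wood \cite{SW26} obtain such a result for a finer invariant. We do not reprove these fixed-$q$ theorems.

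We keep the Hurwitz schemes and replace the count of their components by two short arguments. First, Proposition~\ref{prop:product} compares the lifting invariants for $G$ and $\Gamma$ directly from the splitting $\Gamma\subset G$, without determining either group of invariants. Rationality then follows from uniqueness, as in the rigidity method of inverse Galois theory. Second, in Lemma~\ref{lem:Uq} we impose the relations $[g^q]=[g]^q$ on the lifting invariants for $\Gamma$. This loses no information once the type is known, and it turns Frobenius into the ordinary $q$th power. Theorem~\ref{thm:components}\eqref{it:periodic} follows at once, and a crude lower bound replaces the asymptotic count.

The other steps are known arguments, which we prove in full. Lemma~\ref{lem:power} adapts the proof of \cite[Prop.~2.6]{Liu} (see also \cite[\S5]{Wood}), and Lemma~\ref{lem:omega} corresponds to \cite[Cor.~2.15]{Liu}. Lemma~\ref{lem:CP} is the Conway--Parker theorem, with the proof from \cite[Appendix]{FV}, \cite{EVWII} and \cite{Wood}. Lemma~\ref{lem:points} comes from \cite[Lemmas~9.3 and 10.2]{LWZB}. The closest earlier form of Proposition~\ref{prop:product} is \cite[Lem.~4.2]{Liu} combined with \cite[Thm.~2.5]{Wood}. Marked central extensions come from \cite{EVWII}. Galois-invariant markings, the idea closest to Lemma~\ref{lem:Uq}, appear in the work of Loughran and Santens \cite{LS}, and in Santens' description of rational components by Brauer groups \cite{Santens}.

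Apart from textbook group theory, we quote three results: Grothendieck's specialization theorem, the existence and good reduction of Hurwitz schemes, and the Lang--Weil estimate. From \cite{Liu} we use only the definition of $\omega$.

\subsection{Outline of the paper}

Section~\ref{sect:inv} attaches invariants to a cover and relates them to Frobenius and to $\omega$. Section~\ref{sect:braid} contains the group theory. In Section~\ref{sect:moments} we recall the Hurwitz schemes and prove the two theorems.

\subsection{Notation}\label{ss:notation}

A subscript $(r)'$ denotes pro-prime-to-$r$ completion. Implied constants depend only on the $\Gamma$-group $H$, on $\Gamma$, and on any indicated subscript. If $\Gamma=1$, then $H=1$ and there is nothing to prove, so we assume that $e:=|\Gamma|>1$. We let $k=\F_q$ have characteristic $p\nmid|G|$, and put
\[
c=\{g\in G\mid g\ne1,\ g^e=1\}.
\]
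If $g\in c$ has image $\gamma\in\Gamma$, then $g$ is $H$-conjugate to $\gamma$, by the Schur--Zassenhaus theorem for $H\rtimes\langle\gamma\rangle$. So we identify the conjugacy classes in $c$ with the set $\calC$ of non-trivial conjugacy classes of $\Gamma$. Admissibility implies that $c$ generates $G$. Everything defined or proved for $G$ applies to $\Gamma$, by taking $H=1$.

A central extension $1\to V\to T\to F\to1$ has a \emph{differential} $d_T:H_2(F,\Z)\to V$. It is natural in the extension and additive in its class in $H^2(F,V)$, and the sequence
\begin{equation}\label{eq:five}
H_2(F,\Z)\xrightarrow{d_T}V\longrightarrow T^{\ab}\longrightarrow F^{\ab}
\end{equation}
is exact. Suppose that $F$ and $V$ are finite or profinite, that $e$ kills $F^{\ab}$, and that $V$ has order prime to $e$. Then the universal coefficient theorem says that taking differentials is an isomorphism
\begin{equation}\label{eq:uct}
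H^2(F,V)\simeq\Hom(H_2(F,\Z),V).
\end{equation}

\section{The invariants of a cover}\label{sect:inv}

\subsection{Definition of the invariants and the Frobenius action}\label{ss:def}

Fix a place above $\infty$ of the separable closure $Q^s$. For a set $D\subset\kb$ of $n\ge2$ points, let $\Omega_D$ be the Galois group of the maximal pro-prime-to-$p$ extension of $\kb(t)$ unramified outside $D$. The tame character, given by the local action on the roots of $t-P$, identifies each inertia subgroup above $P\in D$ with $\hZ(1)_{(p)'}$. The inertia elements above $P$ with a given character form one conjugacy class.

For a generator $\xi$ of $\hZ(1)_{(p)'}$, a \emph{$\xi$-system} is a tuple $(x_1,\dots,x_n)$ of inertia elements of character $\xi$, one above each point of $D$ in some order, that gives a pro-prime-to-$p$ presentation
\[
\Omega_D=\langle x_1,\dots,x_n\mid x_1\cdots x_n=1\rangle .
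\]

Let $R$ be the ring of Witt vectors of $\kb$, and fix an embedding $R\subset\C$. Let $\zeta\in\hZ(1)_{(p)'}$ be the reduction of $(\exp(2\pi i/r))_{p\nmid r}$. For any lift $\widetilde D\subset R$ of $D$, Grothendieck's specialization theorem \cite[Exp.~XIII, \S2]{SGA1} gives an isomorphism
\begin{equation}\label{eq:sp}
\pi_1(\PP^1(\C)-\widetilde D,\infty)_{(p)'}\simeq\Omega_D.
\end{equation}
It respects inertia subgroups and tame characters, and it matches the monodromy of the two fibers of a Galois cover of $\PP^1_R$ of degree prime to $p$ branched along $\widetilde D$. Standard loops around $\widetilde D$ therefore give a $\zeta$-system, with the same $\zeta$ for every $D$. In particular, $\Omega_D$ is a free pro-prime-to-$p$ group.

\begin{definition}
A \emph{$G$-cover} is a surjection $\varphi:\Omega_D\to G$ that sends the generators of inertia subgroups into $c$. A \emph{marked extension} of $G$ is a finite central extension $\tG\to G$ of order prime to $p$, together with a conjugation-equivariant section $s:c\to\tG$.
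\end{definition}

\begin{lemma}\label{lem:power}
Let $\varphi$ be a $G$-cover and $(\tG,s)$ a marked extension. Suppose that $\alpha\in\hZ_{(p)'}^\times$ satisfies $s(g^\alpha)=s(g)^\alpha$ for all $g\in c$. If $(x_i)$ is a $\xi$-system and $(y_i)$ is a $\xi^\alpha$-system, then
\[
s(\varphi(y_1))\cdots s(\varphi(y_n))=\bigl(s(\varphi(x_1))\cdots s(\varphi(x_n))\bigr)^\alpha .
\]
\end{lemma}

\begin{proof}
As $\Omega_D$ is free, $\varphi$ lifts to a homomorphism $\psi:\Omega_D\to\tG$. For an inertia generator $x$, the element $z(x)=s(\varphi(x))\psi(x)^{-1}$ is central. It depends only on the conjugacy class of $x$, and $z(x^\alpha)=z(x)^\alpha$. Since $\prod x_i=\prod y_i=1$, the two sides of the identity are $\prod z(y_i)$ and $\prod z(x_i)^\alpha$. These agree because the $y_i$ are, up to order, conjugate to the $x_i^\alpha$.
\end{proof}

\begin{definition}
Let $\varphi$ be a $G$-cover and $(x_i)$ a $\zeta$-system. The \emph{type} $m(\varphi)\in\Z^{\calC}$ counts the elements $\varphi(x_i)$ in each conjugacy class. The \emph{invariant} of $\varphi$ in a marked extension $(\tG,s)$ is
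\[
\inv_{\tG}(\varphi)=s(\varphi(x_1))\cdots s(\varphi(x_n))\in\ker(\tG\to G).
\]
\end{definition}

Neither depends on the $\zeta$-system; for the invariant, this is Lemma~\ref{lem:power} with $\alpha=1$.

Choose $f\in\Gal(Q^s/Q)$ that fixes the chosen place above $\infty$ and acts on $\kb$ as the $q$th power. We define the $G$-cover $\Frob\varphi$ by $x\mapsto\varphi(fxf^{-1})$.

\begin{corollary}\label{cor:frob}
We have $m(\Frob\varphi)_{C^q}=m(\varphi)_C$ for all $C\in\calC$. If $s(g^q)=s(g)^q$ for all $g\in c$, then $\inv_{\tG}(\Frob\varphi)=\inv_{\tG}(\varphi)^q$.
\end{corollary}

\begin{proof}
Since $f$ raises roots of unity to the $q$th power, $x\mapsto fxf^{-1}$ carries a $\zeta$-system for $\Frob\varphi$ to a $\zeta^q$-system for $\varphi$. This gives the first claim, and Lemma~\ref{lem:power} gives the second.
\end{proof}

\subsection{Relationship with the invariant $\omega$}\label{ss:omega}

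As $c$ generates $G$, the group $G^{\ab}$ is killed by $e$. By \eqref{eq:uct}, there is a central extension
\[
1\longrightarrow A\longrightarrow S\longrightarrow G\longrightarrow1
\]
whose differential is the projection $H_2(G,\Z)\to A$. Its order is prime to $p$, because $|G|$ kills $H_2(G,\Z)$. Each $g\in c$ has a unique lift $s(g)\in S$ with $s(g)^e=1$. By uniqueness, $s$ commutes with conjugation and with invertible powers. So $(S,s)$ is a marked extension, and Lemma~\ref{lem:power} applies to it for every $\alpha$.

We now recall \cite[Defs.~2.8 and 2.13]{Liu}. Given $K\in E_\Gamma(q^n,Q)$, let $\calG$ be the Galois group over $\kb(t)$ of the maximal unramified pro-prime-to-$pe$ extension of $K\kb$. It is generated by the images of a $\zeta$-system, and these have order dividing $e$. Let $\widetilde\calG$ be the central extension of $\calG$ by $H_2(\calG,\Z)_{(pe)'}$ whose differential is the projection. Lift each of those generators to the unique element $\widetilde x_i\in\widetilde\calG$ of order dividing $e$. The homomorphism $\omega_K$ sends $\zeta$ to $\widetilde x_1\cdots\widetilde x_n$, and $\omega_{\Ks/K}$ is its pushforward along the surjection $\calG\to\Gal(\Ks/Q)$.

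\begin{lemma}\label{lem:omega}
Let $\pi\in\Sur_\Gamma(\Gs(K),H)$, and let $\varphi$ be the $G$-cover induced by $\pi\rtimes\mathrm{id}_\Gamma$. Then $\pi_*\circ\omega_{\Ks/K}(\zeta)=\inv_S(\varphi)$.
\end{lemma}

\begin{proof}
Regard $\varphi$ as a map $\calG\to G$. The pullback of $S$ along $\varphi$ and the pushout of $\widetilde\calG$ along $\varphi_*:H_2(\calG,\Z)_{(pe)'}\to A$ have the same differential, so they are equivalent by \eqref{eq:uct}. Hence some homomorphism $\widetilde\calG\to S$ lifts $\varphi$ and equals $\varphi_*$ on the kernels. It sends $\widetilde x_i$ to a lift of $\varphi(x_i)$ of order dividing $e$, which must be $s(\varphi(x_i))$. Now multiply over $i$.
\end{proof}

The same proof works for any $\xi$-system. With Lemma~\ref{lem:power}, it confirms that $\pi_*\circ\omega_{\Ks/K}$ is independent of the system used to define it.

\section{Relationship between the braid orbits for $G$ and for $\Gamma$}\label{sect:braid}

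\subsection{Revisit: the Conway--Parker argument}

Let $B(G)$ be the monoid, and $U(G)$ the group, with generators $[g]$ for $g\in c$ and relations
\[
[g][h]=[ghg^{-1}][g].
\]
The elements of $B(G)$ are the braid orbits of tuples in $c$. Both $B(G)$ and $U(G)$ have a product map $w\mapsto\overline w$ to $G$, and a type map to $\Z^\calC$ that sends $[g]$ to the basis vector $\mathbf 1_C$ of its class. The relations give
\[
w[h]=[\overline wh\overline w^{-1}]w,
\]
so elements with product $1$ are central. In particular, $U_1(G):=\ker(U(G)\to G)$ is a central subgroup. For every marked extension, $[g]\mapsto s(g)$ defines a homomorphism $s:U(G)\to\tG$ over $G$.

An element of $B(G)$ is \emph{connected} if its letters generate $G$. Let $X_m$ be the finite set of connected elements of type $m$.

\begin{lemma}\label{lem:CP}
The numbers $\#X_m$ are bounded. If all coordinates of $m$ are sufficiently large, then $X_m$ maps bijectively onto the set of elements of $U(G)$ of type $m$.
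\end{lemma}

\begin{proof}
Each $[h]^e$ is central, and $[h]^e[g]=[g][h]^e=[ghg^{-1}]^e[g]$. Thus $[h]^ev=[ghg^{-1}]^ev$ whenever $g$ is a letter of $v$. For connected $v$, it follows that $[h]^ev$ depends only on the class $C$ of $h$. This defines a map $t_C:X_m\to X_{m+e\mathbf 1_C}$.

If $m_C\ge e|c|$, then $t_C$ is surjective. Indeed, in a word of type $m+e\mathbf 1_C$, some letter $h$ of class $C$ occurs more than $e$ times. Use $[g][h]=[h][h^{-1}gh]$ to move $e$ of its occurrences to the front. The rest of the word still contains $h$, so it is connected if the original word was.

So $\#X_m$ is at most its maximum over the finitely many types with all coordinates below $e|c|+e$. Next, in each residue class of $\Z^\calC$ modulo $e$, choose a type that minimizes $\#X_m$ among those with all coordinates at least $e|c|$. If $m$ is coordinatewise at least all of these finitely many types, then every $t_C:X_m\to X_{m+e\mathbf 1_C}$ is a surjection between sets of that minimal size, and hence a bijection.

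Finally, $\Delta=\prod_{h\in c}[h]^e$ is central, connected, and divisible by every generator. So $U(G)$ is obtained from $B(G)$ by inverting $\Delta$. Writing $\mu$ for the type of $\Delta$, the set of elements of $U(G)$ of type $m$ is therefore the direct limit of
\[
X_m\xrightarrow{\ \Delta\ }X_{m+\mu}\xrightarrow{\ \Delta\ }X_{m+2\mu}\longrightarrow\cdots .
\]
For $m$ as above, all these maps are bijections.
\end{proof}

We fix $M\ge1$ such that the second claim of Lemma~\ref{lem:CP} holds, for both $G$ and $\Gamma$, whenever all $m_C\ge M$. This is the constant in Theorem~\ref{thm:components}.

\subsection{Comparison of $U(G)$ and $U(\Gamma)$}

The maps $\Gamma\to G\to\Gamma$ induce type-preserving homomorphisms $U(\Gamma)\to U(G)\xrightarrow{\rho}U(\Gamma)$ whose composite is the identity. We use the first to regard $U(\Gamma)$ as a subgroup of $U(G)$.

\begin{proposition}\label{prop:product}
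The map $(s,\rho):U_1(G)\to A\times U_1(\Gamma)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $T=U(G)/U_1(\Gamma)$ and $V=U_1(G)/U_1(\Gamma)$, so that $T$ is a central extension of $G$ by $V$. The retraction $\rho$ gives $U_1(G)\simeq V\times U_1(\Gamma)$. The extension $S$ splits over $\Gamma$ because $\gcd(|A|,e)=1$, and a splitting must agree with $s$ on $\Gamma-\{1\}$. So $s$ kills $U_1(\Gamma)$ and induces a map $T\to S$ over $G$. We need to show that $s:V\to A$ is an isomorphism.

The group $T$ contains $U(\Gamma)/U_1(\Gamma)=\Gamma$, and each generator $[g]$ is conjugate into this subgroup. So $\Gamma^{\ab}\to T^{\ab}$ is surjective. Since $\Gamma^{\ab}\to G^{\ab}$ is injective, so is $T^{\ab}\to G^{\ab}$. By \eqref{eq:five}, the differential $d_T:H_2(G,\Z)\to V$ is surjective.

Because $T$ splits over $\Gamma$, restriction and corestriction show that its class in $H^2(G,V)$ is killed by $[G:\Gamma]=|H|$. So $|H|$ kills $d_T$. As $|H|$ is prime to $e$, we can write $d_T=b\circ d_S$ with $b:A\to V$ surjective. Naturality gives $s\circ d_T=d_S$, so $s\circ b=\mathrm{id}_A$. Hence $b$ and $s$ are inverse isomorphisms.
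\end{proof}

\subsection{A finite quotient of $U(\Gamma)$}

Let $U_q$ be the quotient of $U(\Gamma)$ by the relations $[g^q]=[g]^q$ for $g\in\Gamma-\{1\}$.

\begin{lemma}\label{lem:Uq}
With the section $g\mapsto[g]$, the group $U_q$ is a marked extension of $\Gamma$. An element of $U(\Gamma)$ is determined by its type and its image in $U_q$.
\end{lemma}

\begin{proof}
The kernel of $U_q\to\Gamma$ is central of index $e$, so the transfer $u\mapsto u^e$ is a homomorphism into it. Choose $r\ge1$ with $q^r\equiv1\pmod e$. Then $[g]^{q^r}=[g]$ for every generator, and hence $e(q^r-1)$ kills $U_q$. The kernel is a finitely generated abelian group, so $U_q$ is finite of order prime to $p$. The section is equivariant by the relations of $U(\Gamma)$.

The element $[g]^q[g^q]^{-1}\in U_1(\Gamma)$ is central, so it depends only on the class $C$ of $g$. These elements generate the kernel of $U(\Gamma)\to U_q$. Their types $q\mathbf 1_C-\mathbf 1_{C^q}$, for $C\in\calC$, are linearly independent, as one sees by reducing modulo $p$. So the type map is injective on that kernel.
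\end{proof}

\section{The function field moments}\label{sect:moments}

\subsection{Revisit: Hurwitz schemes}\label{ss:Hurwitz}

We use the following standard facts. For the construction, see \cite{RW} and \cite[\S11]{LWZB}. For the reduction of components, see \cite[Prop.~7.7]{EVW} and \cite[Lem.~10.3]{LWZB}.

\begin{enumerate}
\item[(H1)] There is a scheme $\Hur_G^n$ over $\Z[1/|G|]$, finite \'etale over the space of $n$ distinct unordered points of $\mathbb A^1$. It parametrizes geometrically connected tame Galois covers of $\PP^1$ with group $G$, with $n$ branch points, with inertia generated by elements of $c$, and with a marked unramified point above $\infty$. Dividing a cover by $H$ gives a morphism $\Hur^n_G\to\Hur^n_\Gamma$.
\item[(H2)] Monodromy along standard loops identifies the connected components of $(\Hur_G^n)_\C$ with the connected elements of $B(G)$ of length $n$ and product $1$.
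\item[(H3)] Every connected component of $(\Hur^n_G)_R$ has connected, non-empty fibers over $\C$ and over $\kb$.
\end{enumerate}

With the marked point given by our fixed place above $\infty$, the $\kb$-points of $\Hur^n_G$ are the $G$-covers of \S\ref{ss:def} with $|D|=n$. A topological generator of $\Gal(\kb/k)$ acts on them by $\Frob$, so a component is rational exactly when $\Frob$ preserves it.

By (H2) and (H3), components correspond to braid orbits, compatibly with $G\to\Gamma$. Let $u(W)\in U_1(G)$ be the image of the braid orbit of a component $W$. By smoothness, any $\varphi\in W(\kb)$ lifts to an $R$-point. Applying \eqref{eq:sp} to that lift gives a $\zeta$-system whose image under $\varphi$ lies in the braid orbit of $W$. Therefore, for every $\varphi\in W(\kb)$ and every marked extension,
\begin{equation}\label{eq:constant}
m(\varphi)\text{ is the type of }u(W),\qquad \inv_{\tG}(\varphi)=s(u(W)).
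\end{equation}
The \emph{type} and the \emph{invariant} of $W$ are these constant values of $m$ and $\inv_S$.

\begin{lemma}\label{lem:points}
We have $\#E_\Gamma(q^n,Q)=\#\Hur^n_\Gamma(k)$, and
\[
\sum_{K\in E_\Gamma(q^n,Q)}\#\{\pi\in\Sur_\Gamma(\Gs(K),H)\mid\pi_*\circ\omega_{\Ks/K}=\delta\}
=\frac{\#\{\varphi\in\Hur^n_G(k)\mid\inv_S(\varphi)=\delta(\zeta)\}}{[H:H^\Gamma]}.
\]
\end{lemma}

\begin{proof}
A Galois cover has an unramified rational point above $\infty$ exactly when $\infty$ splits completely, and in that case it is geometrically connected. So $\Hur_G^n(k)$ is the set of surjections $\varphi:\Gal(Q^s/Q)\to G$ that are split completely at $\infty$, have $n$ geometric branch points, and have inertia groups meeting $H$ trivially. Taking $H=1$ gives the first claim.

The points above $(K,\iota)$ are then the surjections $\varphi:\Gs(K)\rtimes\Gamma\to G$ over $\Gamma$. Each restricts on $\Gamma$ to a splitting of $G\to\Gamma$. Those that give the standard splitting are the maps $\pi\rtimes\mathrm{id}_\Gamma$ with $\pi\in\Sur_\Gamma(\Gs(K),H)$. Conjugation by $H$ permutes the points above $(K,\iota)$ and preserves $\inv_S$. By the Schur--Zassenhaus theorem it is transitive on splittings, and the standard splitting has stabilizer $H^\Gamma$. The second claim now follows from Lemma~\ref{lem:omega}.
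\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}

Let $Y$ be a component for $\Gamma$ of large type. By Lemma~\ref{lem:CP} for $G$ and for $\Gamma$, the map $W\mapsto u(W)$ is a bijection from the components above $Y$ to $\{u\in U_1(G)\mid\rho(u)=u(Y)\}$. By Proposition~\ref{prop:product} and \eqref{eq:constant}, exactly one such $W$ has invariant $a$. The component $\Frob W$ lies above $\Frob Y$, and it has invariant $a^q$ by Corollary~\ref{cor:frob}. If $\Frob Y=Y$ and $a^q=a$, uniqueness gives $\Frob W=W$. This proves \eqref{it:unique}.

For \eqref{it:periodic}, consider the subgroup
\[
\Lambda=\{u\in U_1(\Gamma)\mid u\text{ has $q$-invariant type, and }u^q=u\text{ in }U_q\}.
\]
By Corollary~\ref{cor:frob}, Lemma~\ref{lem:Uq} and \eqref{eq:constant}, a component $Y$ satisfies $u(\Frob Y)=u(Y)$ if and only if $u(Y)\in\Lambda$. So every rational component gives an element of $\Lambda$. Conversely, by Lemma~\ref{lem:CP}, every element of $\Lambda$ of large type comes from a unique component, and that component is rational.

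In particular, the given $m$ is the type of some $u\in\Lambda$, where we take $u=1$ if $m=0$. So $m$ is $q$-invariant, and $m'=m+ej$ with $j\in\Z^\calC$ also $q$-invariant. The central element $\tau_C=[g]^e$ depends only on the class $C$ of $g$, and $\tau_C^q=\tau_{C^q}$ in $U_q$. Hence $u\prod_C\tau_C^{j_C}$ lies in $\Lambda$. Its type is $m'$, which is large, so it comes from a rational component. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Put $a=\delta(\zeta)$. The condition $\ord(\im\delta)\mid q-1$ says that $a^q=a$. Let $y_n$ be the number of rational components of $\Hur^n_\Gamma$, and let $w_n$ be the number of rational components of $\Hur_G^n$ with invariant $a$. We first show that, for all sufficiently large $n$ and uniformly in $q$,
\begin{equation}\label{eq:ratio}
y_n>0\quad\Longrightarrow\quad w_n/y_n=1+O(n^{-1}).
\end{equation}

Let $r_1,\dots,r_d$ be the sizes of the orbits of $C\mapsto C^q$ on $\calC$, so that $\sum r_i<e$. A $q$-invariant type with $n$ branch points is a tuple $(m_1,\dots,m_d)$ of non-negative integers with $\sum r_im_i=n$. Only $O(n^{d-2})$ of these are not large (none, if $d=1$ and $n\ge eM$). By Lemma~\ref{lem:CP}, each type carries $O(1)$ components for $G$ and for $\Gamma$. A rational component for $G$ lies above a rational component for $\Gamma$, so Theorem~\ref{thm:components} gives
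\[
w_n=y_n+O(n^{d-2}).
\]

Suppose that $y_n>0$, and let $m$ be the type of a rational component of $\Hur_\Gamma^n$. For $i<d$, choose any $m_i'\in[M,n/(2e)]$ with $m_i'\equiv m_i\pmod{er_d}$. Define $m_d'$ by $\sum r_im_i'=n$. Then $m'_d$ is an integer congruent to $m_d$ modulo $e$, and $m_d'\ge n/(2e)\ge M$. There are $\gg n^{d-1}$ such types $m'$, and each carries a rational component by Theorem~\ref{thm:components}\eqref{it:periodic}. So $y_n\gg n^{d-1}$, which proves \eqref{eq:ratio}.

Now let $N$ be large, and let $n=n(q,N)$ be the greatest integer $n\le N$ with $y_n>0$. Theorem~\ref{thm:components}\eqref{it:periodic}, applied to $m=0$ and the types with all coordinates equal to the same large multiple of $e$, shows that $n$ exists and $n>N-e^2$. A component that contains a $k$-point is rational. So for $n<n'\le N$, the scheme $\Hur^{n'}_\Gamma$ has no $k$-points, and neither does $\Hur^{n'}_G$.

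The Lang--Weil estimate \cite{LangWeil} says that a geometrically irreducible $\nu$-dimensional affine variety over $\F_q$ has $q^\nu+O(q^{\nu-1/2})$ points, with a constant depending only on its degree and the dimension of the ambient space. By (H1), each Hurwitz scheme is smooth and affine over $\Z[1/|G|]$. Its components are thus irreducible, and in a fixed embedding their degrees are bounded independently of $q$, by B\'ezout's theorem. By Lemma~\ref{lem:points} and \eqref{eq:constant}, the fraction in Theorem~\ref{thm:main} is therefore
\[
\frac1{[H:H^\Gamma]}\cdot\frac{w_nq^n+O_N(q^{n-1/2})}{y_nq^n+O_N(q^{n-1/2})}.
\]
Since $y_n\ge1$ and $n>N-e^2$, the estimate \eqref{eq:rate} follows from \eqref{eq:ratio}. Letting $q\to\infty$ and then $N\to\infty$ proves the theorem. \qed

\end{document}
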